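# Three primes for first-order tree-to-tree functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk and Doumane decomposed first-order tree-to-tree transductions in a calculus with four datatype constructors and an infinite family of unfolding operations. We show that function composition suffices, starting from linear homomorphisms and three prime functions, none of which can be omitted. We then determine exactly which families of automata must be added to obtain all MSO transductions. No finite family is enough, even if all finite groups are also allowed.

## 1 Introduction

The Krohn-Rhodes theorem [12] gives a list of primes from which all Mealy machines can be composed, and shows that the simple groups on this list cannot be avoided. We prove results of both kinds for tree-to-tree functions.

**First-order transductions.** Our starting point is the main theorem of Bojańczyk and Doumane [6], which characterises first-order tree-to-tree transductions by prime functions and combinators. Their calculus uses terms, products, coproducts and $k$-folds, and lifts functions along these constructors. For every $k$ it has a prime called monotone unfolding of the $k$-th matrix power, which the authors regard as unsatisfactory. Their appendix trades it for another datatype and seventeen more primes, several still indexed by $k$.

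Theorem 3.1 removes the datatypes, the liftings and the parameter $k$. Apart from linear homomorphisms, it uses three primes. One evaluates disjunctions, one duplicates parts of a tree, and one attaches a tree at the rightmost leaf of another. All three are necessary.

**Monadic second-order transductions.** To capture MSO, the calculus of [6] takes every MSO relabelling as a prime, and Section 7 of that paper leaves open whether these can be decomposed. We show that, for bottom-up automata, essentially they cannot. In any generating family, each automaton must be simulated by a *single* member. Together with the usual condition on simple groups, this characterises the generating families (Theorem 7.1). In particular, automata with $n$ states cannot be replaced by automata with fewer states, even with the help of all first-order transductions and all top-down automata.

**Earlier work.** For strings, decompositions based on reversing and duplicating factors are given in [5, 8], and the induction on width in Section 6 is modelled on the string case. Separating a transduction into a top-down phase and a substitution phase comes from macro tree transducers [10, 11]. Registers are used in [1, 6], and we take the monotonicity condition from [6]. Cutting terms into pieces with at most one port goes back to [13]. Bojańczyk [4] generates MSO tree transductions using a fold combinator, which is a form of iteration.

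Wreath products of tree algebras are studied in [7, 9, 17]. It is known that chain logic cannot evaluate Boolean formulas [3], and that several tree logics have no finite base under bottom-up nesting [9]. Those results keep the tree fixed, while in our lower bounds it can be copied and rearranged between the steps. We do not address the open problem of deciding first-order definability.

Sections 4–6 prove the decomposition. The lower bounds are in the appendices.

## 2 Trees and tree-to-tree functions

Alphabets are finite and ranked, and contain a letter of arity zero. A letter of arity $n$ has *ports* $1,\dots,n$. A *term* is a tree in which some leaves are variables $x_1,x_2,\dots$, also called ports, each used at most once. A *context* is a term with exactly one port, its *hole*. Substitution is written $B[t_1,\dots,t_n]$.

A *homomorphism* $h$ replaces each letter $a$ of arity $n$ by a term $h(a)$ with ports among $x_1,\dots,x_n$. Thus all our homomorphisms are linear. It is *non-deleting* if each $h(a)$ uses all $n$ ports.

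An *automaton* $D$ is a deterministic bottom-up tree automaton, and $D(t)$ is its state on $t$. Its *run* is the function that adds to each label the state of the corresponding subtree.

As in [6], a tree is a structure with the ancestor order and unary predicates for labels and child numbers. Let $L$ be first-order logic or MSO.

**Definition 2.1** ([6]). A *non-copying $L$-transduction* uses formulas of $L$ to select a subset of the input nodes and to define the output tree on it. It is an *$L$-relabelling* if it changes only the labels. An *$L$-transduction* is a composition of non-copying $L$-transductions and of homomorphisms that insert a fixed number of unary nodes above every node.

## 3 Prime functions

Each prime is available over every alphabet.

**Disjunction.** Each letter $a$ is either declared true, or given a set $I_a$ of its ports. The function $\mathsf{or}$ adds a bit to every node. The bit is 1 if the letter is true, or if the $i$-th child has bit 1 for some $i\in I_a$.

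**Duplication.** The input has ordinary letters and three unary *markers*: $\mathsf{fork}$, $\mathsf{exit}_1$ and $\mathsf{exit}_2$. The output uses a fresh binary letter $\bullet$ and a fresh leaf $\bot$. For the three *modes* $i\in\{0,1,2\}$ define

$$
\begin{aligned}
F_i(a(t_1,\dots,t_n))&=(a,i)(F_it_1,\dots,F_it_n),\\
F_i(\mathsf{fork}\,t)&=\begin{cases}\bullet(F_1t,F_2t)&\text{if }i=0\\ F_it&\text{otherwise,}\end{cases}\\
F_i(\mathsf{exit}_j\,t)&=\begin{cases}F_0t&\text{if }i\in\{0,j\}\\ \bot&\text{otherwise.}\end{cases}
\end{aligned}
$$

Let $\mathsf{dup}=F_0$. A fork starts a region that is copied twice, and each exit says which copy keeps the subtree below it. If the nearest marker above a node is a fork, then $F_0$ visits the node twice, in modes 1 and 2. Otherwise it visits the node once, in mode 0.

**Grafting.** The input has ordinary letters and a binary letter $\triangleleft$. The function $\mathsf{graft}$ commutes with ordinary letters, and $\mathsf{graft}(s\triangleleft t)$ is $\mathsf{graft}(s)$ with its rightmost leaf replaced by $\mathsf{graft}(t)$. For example, $(a(\square)\triangleleft b(\square))\triangleleft c$ is mapped to $a(b(c))$.

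Call a function *generated* if it is a composition of homomorphisms, $\mathsf{or}$, $\mathsf{dup}$ and $\mathsf{graft}$.

**Theorem 3.1.** *A tree-to-tree function is a first-order transduction if and only if it is generated. This fails if any one of $\mathsf{or}$, $\mathsf{dup}$, $\mathsf{graft}$ is omitted.*

We first check that the primes are first-order transductions. This is clear for homomorphisms and $\mathsf{or}$.

For $\mathsf{dup}$, the modes of a node are definable by the description above. A copy of $x$ in mode 0 is above all copies of descendants of $x$. A copy in mode $i\neq0$ is above a copy of a descendant $y$ if the first exit on the way is $\mathsf{exit}_i$, or if there is no such exit and the modes agree.

For $\mathsf{graft}$, the output nodes are the ordinary nodes, except the rightmost leaves of left arguments of $\triangleleft$. A node $x$ is above $y$ in two cases. Either it is above $y$ in the input, or they lie respectively in the left and right arguments of some $\triangleleft$, and the path from the left argument to $x$ leaves ordinary letters only by their last port. In the first case $y$ stays under the same port of $x$, and in the second it is under the last port.

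The converse implication follows from Propositions 4.1, 5.1 and 6.1. The last sentence of the theorem is proved in Appendix B.

**Remark.** In the calculus of [6], homomorphisms and $\mathsf{or}$ need unfolding only for $k=1$. So does $\mathsf{graft}$, which is an instance of their normalisation of $\lambda$-terms with one bound variable. After a first-order relabelling, $\mathsf{dup}$ is a monotone unfolding with $k=2$. Hence Theorem 3.1 gives their theorem with unfolding restricted to $k\le2$.

## 4 Register trees

In a *register tree*, each node has an ordered list of *registers*, possibly empty, and the root has exactly one. The label of a node gives the number of registers in the node and in each child. It also gives, for each register of the node, a term whose ports are registers of the children. Each register of each child must occur exactly once in these terms, so it has a unique *parent register*.

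The *unfolding* of a register tree is the tree obtained in the root register by substituting bottom-up. The tree is *monotone* if, along every edge, the map to parent registers is non-decreasing. Its *width* is the maximal number of registers in a node.

**Proposition 4.1.** *For every non-copying $L$-transduction $f$ there are a homomorphism $h$ and an $L$-relabelling $r$, whose outputs are monotone register trees, such that*

$$f(t)=h(\mathsf{graft}(\text{unfolding of }r(t))).$$

Fix an input $t$ and let $s=f(t)$. For a node $v$ of $t$, let $B_v$ be the set of nodes of $s$ that lie, in $t$, in the subtree of $v$. Below, "bounded" means bounded in terms of $f$. The following lemma is standard, see [6, Appendix E].

**Lemma 4.2.** *Boundedly many edges of $s$ have exactly one endpoint in $B_v$.*

*Proof.* Fix $i$, and a formula saying that $y$ is the $i$-th child of $x$ in $s$. Suppose that one of $x,y$ is in the subtree of $v$ and the other is not. By compositionality, the truth of the formula depends on the inner node only through its MSO type in that subtree, for a fixed quantifier rank. Since each of $x,y$ determines the other, two such edges in the same direction cannot have inner endpoints of the same type. ∎

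*Proof of Proposition 4.1.* The registers will store parts of $s$ that have at most one port.

**Pieces.** Let $R_v$ be the set of those $x\in B_v$ for which at most one child subtree of $x$ in $s$ contains a node outside $B_v$. The sets $R_v$ grow as $v$ moves towards the root, where $R_v$ is all of $s$. They are disjoint for incomparable nodes.

A *piece* of $v$ is a connected component of $R_v$ in $s$. An *outlet* of a piece is a node outside it whose parent is inside it.

A piece has at most one outlet. Indeed, an outlet is not in $R_v$, so its subtree contains a node outside $B_v$. Two outlets would be incomparable, and their closest common ancestor would belong to the piece, contradicting the definition of $R_v$.

Every node of $B_v\setminus R_v$ is the closest common ancestor of the lower endpoints of two edges leaving $B_v$. By Lemma 4.2, the set $B_v\setminus R_v$ is therefore bounded. It follows that boundedly many edges enter $R_v$, so $v$ has boundedly many pieces.

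Call a node of $R_v$ *new* if it is not in $R_w$ for any child $w$ of $v$. A new node is either $v$ itself or belongs to some $B_w\setminus R_w$, so there are boundedly many. Thus every piece of $v$ is partitioned into boundedly many *parts*, each a new node or a piece of a child of $v$.

**Terms.** The registers of $v$ are its pieces. For a piece $K$, define a term $e(y)$ whenever $y$ is the outlet of $K$ or the top node of a part of $K$.

- If $y$ is the outlet, then $e(y)$ is a fresh leaf $\square$.
- If $y$ is a new node with label $a$ and children $y_1,\dots,y_n$, then $e(y)=a(e(y_1),\dots,e(y_n))$. If the outlet of $K$ is below $y$, we move the argument leading to it to the last position, and record this move in the label.
- If $y$ is the top of a piece $K'$ of a child, then $e(y)$ is the port $x_{K'}$ when $K'$ has no outlet, and $x_{K'}\triangleleft e(y')$ when $K'$ has outlet $y'$.

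The term of register $K$ is $e(y)$ for the top node $y$ of $K$. Each piece of each child is used exactly once.

We claim that unfolding register $K$ and applying $\mathsf{graft}$ gives $K$, with children permuted as recorded in the labels. Moreover, if $K$ has an outlet, then it is represented by $\square$ and is the rightmost leaf. This follows by induction on $v$, and then on the definition of $e$. In the second clause, the move keeps the outlet rightmost. In the third, grafting fills exactly the outlet of $K'$.

The only piece of the root is $s$. So we take $h$ to be the homomorphism that undoes the recorded moves.

**Order.** For distinct pieces $K,K'$ of $v$, take the highest ancestor of $v$, possibly $v$ itself, at which they are contained in distinct pieces. Order $K,K'$ according to the pre-order, in $s$, of the top nodes of those two pieces. This is a lexicographic order on the sequences of containing pieces, read from the root. Hence it is linear, and the map to parent registers is non-decreasing.

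**Definability.** The sets $R_v$, their components, the outlets and the order are first-order definable from $t$ and the relations of $s$. The label of $v$ has bounded size, and can be described by quantifying over boundedly many top nodes and outlets. So it is definable in $L$. ∎

## 5 First-order relabellings

**Proposition 5.1.** *Every first-order relabelling is generated.*

We use Schlingloff's theorem [15], in the form given in [6, Section 5].

**Lemma 5.2** ([15, 6]). *Every first-order relabelling is a composition of letter-to-letter homomorphisms and of relabellings that add to each node $x$ the truth value of one of the following, where $\Gamma,\Delta$ are sets of letters:*

- *child: $x$ is an $i$-th child;*
- *until: some proper descendant of $x$ has a label in $\Delta$, and all nodes strictly between have labels in $\Gamma$;*
- *since: the same with a proper ancestor.*

*Proof of Proposition 5.1.* For *until*, insert a unary node above every node $a$. Declare it true if $a\in\Delta$, let it copy the bit of its child if $a\in\Gamma\setminus\Delta$, and let it be false otherwise. Let every original node take the disjunction of all its children. Apply $\mathsf{or}$ and erase the inserted nodes.

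Both *child* and *since* are computed top-down by one bit, initially 0. Each edge keeps the bit, sets it to 0, or sets it to 1, depending on the letter and port above it. On such an edge insert, respectively, nothing, $\mathsf{exit}_1$, or $\mathsf{exit}_1$ followed by $\mathsf{fork}$. Apply $\mathsf{dup}$, and then the homomorphism $\bullet(x_1,x_2)\mapsto x_1$. Every original node survives exactly once, and its mode is the required bit. ∎

## 6 Unfolding register trees

**Proposition 6.1.** *For every finite alphabet of labels, some generated function maps each monotone register tree over it to its unfolding.*

We begin with a local operation.

**Lemma 6.2.** *Suppose that the labels mark some pairwise disjoint parent-child pairs. The function that contracts each pair to one node, labelled by both letters and the child number, is generated.*

*Proof.* By Proposition 5.1, both nodes of a pair may know both labels. We move the other children of the parent down, one at a time. Let the parent be $a(\dots,x,\dots,y,\dots)$, where $x$ is the marked child. A homomorphism replaces it by $a'(\dots,x\triangleleft y,\dots)$, and replaces the letter $b(x_1,\dots,x_m)$ of the marked child by $b'(x_1,\dots,x_m,\square)$. Applying $\mathsf{graft}$ makes $y$ the last child of $b'$.

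Do this in all pairs at once. After boundedly many rounds all the parents are unary. A homomorphism erases them and restores the order of the children. ∎

*Proof of Proposition 6.1.* We use induction on the width $k$. For $k=1$, unfolding is a homomorphism. Let $k\ge2$.

**Splitting the registers.** We split the registers of each node $v$ into two classes. If there is at most one register, class 2 is empty. Otherwise, let $w$ be the highest ancestor of $v$, possibly $v$ itself, in which the registers of $v$ have at least two distinct ancestor registers. Class 1 consists of the registers that descend from the least of these, and class 2 of the others. Each class has fewer than $k$ elements.

The classes are first-order definable, by an argument from [6]. If $\tau$ is a non-decreasing partial map on $\{1,\dots,k\}$, then $i,\tau(i),\tau^2(i),\dots$ is monotone while it is defined. So these maps form an aperiodic monoid. By the Schützenberger-McNaughton-Papert theorem [14], their product along a path is first-order definable, and hence so is the ancestor relation on registers.

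Let $v$ be a child of $u$. There are two cases.

1. The registers of $v$ have parents in both classes of $u$. Then $u$ and $v$ have the same node $w$, and the same least ancestor register in it. Hence each register of $v$ has the same class as its parent. Call $v$ *inheriting*.
2. All the parents lie in one class $j(v)$ of $u$. Call $v$ *fresh*. We put $j(v)=1$ if $v$ has no registers.

By Proposition 5.1, we may store in each label all this information about the node and its children, and whether the node is the root.

**Duplicating.** Insert $\mathsf{fork}$ above the root. Above every fresh node $v$, insert $\mathsf{exit}_{j(v)}$ followed by $\mathsf{fork}$. Apply $\mathsf{dup}$, so that each node $u$ gets copies $(u,1)$ and $(u,2)$. Contract every non-root $\bullet$ into its parent, using Lemma 6.2 once for each child position. In place of a child $v$ of $u$, the node $(u,i)$ now has:

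- the child $(v,i)$, if $v$ is inheriting;
- the two children $(v,1)$ and $(v,2)$, if $v$ is fresh and $j(v)=i$;
- the leaf $\bot$, otherwise.

Give $(u,i)$ the registers of class $i$ of $u$, with their original terms and order. By the case distinction above, the ports of these terms are exactly the registers of the new children. Give $\bot$ no registers. Give the root $\bullet$ one register, which copies the register of its first child.

The result is a monotone register tree of width less than $k$ with the same unfolding, so the induction hypothesis applies. ∎

This proves that every first-order transduction is generated.

## 7 Monadic second-order transductions

For MSO we add relabellings of two kinds, one top-down and one bottom-up.

Let $M$ be a finite monoid. An *$M$-relabelling* assigns an element of $M$ to each port of each letter. It adds to every node the product of these elements along the path from the root.

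Let $\mathbf A$ be a finite algebra. A *linear polynomial* is an operation built from the operations of $\mathbf A$ and constants, using each variable at most once. An *$\mathbf A$-relabelling* is the run of an automaton whose states are the elements of $\mathbf A$ and whose transitions are linear polynomials.

We say that $\mathbf A$ *simulates* $\mathbf B$ if there is a surjection $\rho$ from a subset $A'$ of $\mathbf A$ onto $\mathbf B$, such that every operation of $\mathbf B$ is induced, via $\rho$, by a linear polynomial of $\mathbf A$ that preserves $A'$. This relation is transitive. If it holds, then every $\mathbf B$-relabelling is an $\mathbf A$-relabelling followed by a letter-to-letter homomorphism. The same is true of monoids when one divides the other.

For $n\ge2$, let $\mathbf A_n$ be the algebra on $\{0,\dots,n-1\}$ that has all binary operations with neutral element 0.

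Every finite algebra $\mathbf B$ is simulated by some $\mathbf A_n$. To see this, let $r\ge1$ bound the arities of $\mathbf B$. Identify $\{0,\dots,n-1\}$ with the words over $\mathbf B$ of length at most $r$, with 0 the empty word. Truncated concatenation is an operation of $\mathbf A_n$. An operation of $\mathbf B$ of positive arity is then simulated by $o(x_1\cdots x_m,c)$ for a constant $c\neq0$ and a suitable $o$, because $o$ is unconstrained on nonzero arguments.

**Theorem 7.1.** *Let $\mathcal A$ be a class of finite algebras and $\mathcal M$ a class of finite monoids. The compositions of first-order transductions and relabellings from $\mathcal A$ and $\mathcal M$ are exactly the MSO transductions if and only if:*

1. *every $\mathbf A_n$, equivalently every finite algebra, is simulated by a member of $\mathcal A$; and*
2. *every nontrivial finite simple group divides a member of $\mathcal M$.*

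The first condition is necessary in a strong sense. Call a relabelling *$n$-small* if it comes from any finite monoid, or from an algebra that does not simulate $\mathbf A_n$.

**Theorem 7.2.** *Let $f$ be a composition of first-order transductions and $n$-small relabellings, whose inputs are expressions over $\mathbf A_n$. Then the root label of $f(t)$ does not determine the value of $t$.*

*This remains true if the intermediate results may be arbitrary relational structures, and relabellings may be applied to first-order definable forests inside them, with the new labels stored as unary predicates.*

The second part covers the structures that encode datatypes in [6, Appendix C].

An algebra with fewer than $n$ elements cannot simulate $\mathbf A_n$. Also, by the proof below, each MSO transduction uses only finitely many algebras. This gives the following.

**Corollary 7.3.** *Let $\mathcal C_n$ consist of the compositions of first-order transductions, all monoid relabellings, and runs of automata with at most $n$ states. Then $\mathcal C_1\subsetneq\mathcal C_2\subsetneq\cdots$, and the union is the class of MSO transductions. In particular, no finite set of MSO transductions generates all of them together with $\mathcal C_1$.*

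We use the standard two-pass evaluation of queries.

**Lemma 7.4.** *Let $E$ be an automaton on trees with marked nodes. Consider the relabelling that gives each node $x$ the state of $E$ on the tree in which only $x$ is marked. It is a composition of the run of $E$ on unmarked trees, first-order relabellings, and a monoid relabelling.*

*Proof.* Compute the run, and copy into each node the states of its children. Each port now determines a transformation of the states. Compose these along the path from the root to $x$, and apply the result to the state that $x$ takes when marked. ∎

*Proof of Theorem 7.1.* All the listed functions are MSO transductions. Assume conditions 1 and 2. By Propositions 4.1 and 6.1, it suffices to obtain the MSO relabellings. Since MSO formulas are recognised by automata [16], Lemma 7.4 reduces these to algebra and monoid relabellings. Condition 1 supplies the former.

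A monoid relabelling runs a word automaton along all paths. By the Krohn-Rhodes theorem [12], this automaton is simulated by a cascade of simple groups and of two-state automata whose letters act as constants or the identity. Condition 2 supplies the groups, and the two-state automata give first-order relabellings.

Condition 1 is necessary by Theorem 7.2, which is proved in Appendix C. Condition 2 is shown to be necessary in Appendix B. ∎

## A Paddings

All the lower bounds follow one plan. We pad the input, without changing what has to be computed, until each step of a given composition becomes trivial.

A *test* consists of a finite set $Z\ni0$, a nonempty set of binary operations on $Z$ with neutral element 0, and a finite group $G$ that is trivial or simple. Its alphabet $\Omega$ has a leaf for each $z\in Z$, and a binary letter $(o,g)$ for each operation $o$ and each $g\in G$. A tree has a *value* in $Z$, obtained by evaluating the operations. A node has a *weight* in $G$, the product of the group elements in its proper ancestors. We use three tests:

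- the *$\mathbf A_n$ test*, with the operations of $\mathbf A_n$ and trivial $G$;
- the *disjunction test*, with $Z=\{0,1\}$, the operation $\lor$ and trivial $G$;
- the *$G$ test*, with $Z=\{0\}$.

A context is *neutral* if it acts as the identity on values and its hole has weight 1. Any context whose hole has weight 1 becomes neutral when the subtrees off the hole path are replaced by the leaf 0. In particular:

> **(N)** Every port of every letter of $\Omega$ occurs on the hole path of a neutral context.

Indeed, the letter $(o,g)$ can be followed by $(o,g^{-1})$.

A *padding* is a map $t\mapsto N[P(t)]$, where $N$ is neutral and $P$ is a non-deleting homomorphism from $\Omega$ to $\Omega$. We require that $P(z)$ has value $z$, and that $P(o,g)$ computes $o$ and has both ports of weight $g$. Paddings preserve values and are closed under composition.

Below, $h$ ranges over homomorphisms with input alphabet $\Omega$. If $h$ deletes a port, then by (N) there is a neutral $N$ such that $h(N[t])$ is constant.

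### A.1 Bottom-up automata

Call an automaton $D$ *negligible* if for every $h$ there is a padding homomorphism $P$ such that $D(h(Pt))$ does not depend on $t$. In that case, the run of $D$ on $h(Pt)$ is a homomorphic image of $t$, since all ports carry the same state.

**Lemma A.1.** *In the $G$ test, every automaton is negligible. In the $\mathbf A_n$ test, $D$ is negligible if and only if there is no $h$ for which $D(ht)$ determines the value of $t$.*

*Proof.* The "only if" part is clear. For the rest, fix $h$ and call $D(ht)$ the state of $t$. Let $V_d$ be the set of values of trees with state $d$, and call $d$ *full* if $V_d=Z$.

We first find a full state. In the $G$ test this is trivial. In the $\mathbf A_n$ test, take a largest set $V=V_d$. By assumption $|V|\ge2$. Suppose that $V\neq Z$. Then some operation $o$ has $|o(V,V)|>|V|$. If $0\in V$, choose a nonzero $v\in V$ and put $o(v,v)$ outside $V$. If $0\notin V$, all $|V|^2$ entries can be chosen freely. The trees $o(t,t')$, with $t,t'$ of state $d$, all have the same state. This contradicts the choice of $V$.

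Neutral contexts map full states to full states. Choose a full $d$ from which the fewest states are reachable by neutral contexts. From each of these states, a neutral context leads back to $d$.

Let $t_z$ have state $d$ and value $z$, and put $P(z)=t_z$. Fix a binary letter $b$ whose group element is 1. For a binary letter $a$, consider the term $b(a(x_1,x_2),t_0)$ with both ports in state $d$. Its state is also obtained by applying the neutral context $b(a(t_0,t_0),x_1)$ to $d$. So some neutral $N_a$ leads from this state back to $d$. Put

$$P(a)=N_a[b(a(x_1,x_2),t_0)].$$

Then $P$ is a padding, and every $P(t)$ has state $d$. ∎

Suppose that the transitions of $D$ are linear polynomials of $\mathbf A$, and that $D(ht)$ determines the value of $t$ in the $\mathbf A_n$ test. Then $D(ht)\mapsto\text{value of }t$ is a simulation of $\mathbf A_n$ by $\mathbf A$. So algebras that do not simulate $\mathbf A_n$ give negligible automata.

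The automaton of $\mathsf{or}$ is also negligible in the $\mathbf A_n$ test. For $n>2$ it has too few states. For $n=2$ its transitions are monotone, and addition modulo 2 is not.

### A.2 Top-down functions

The *port paths* of $h$ are the paths from the root to a port in the terms $h(a)$.

**Lemma A.2.** *Let $h$ be non-deleting, and suppose that a port path of $h$ leaves a letter $c$ by port $j$. Then there is a padding $P$ with $h(Pt)=U[h't]$, for a context $U$ and a homomorphism $h'$, such that the hole of $U$ and all ports in the terms of $h'$ are $j$-th children of $c$. The paths to them use only letters and ports from the port paths of $h$.*

*Proof.* By (N), some neutral $N$ satisfies $h(N)=U[V]$, where the hole of $U$ is a $j$-th child of $c$. Let $P$ insert $N$ above every node. Put $h'(z)=V[h(z)]$ and $h'(a)=V[h(a)[U[x_1],U[x_2]]]$. ∎

An $M$-relabelling has modes, like $\mathsf{dup}$. For $q\in M$, let $F_q$ be the relabelling started with $q$ in the root.

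**Lemma A.3.** *Consider $\mathsf{dup}$, or an $M$-relabelling such that $G$ is trivial or does not divide $M$. For every non-deleting $h$ there is a padding $\pi$ with $h(\pi t)=U[h't]$, for a context $U$ and a homomorphism $h'$, with the following property. If the hole of $U$ is visited in mode $q$, from any starting mode, then $F_q\circ h'$ is a homomorphism.*

*Proof.* For $\mathsf{dup}$ there are three cases.

- Some port path of $h$ contains an exit. Apply Lemma A.2 to it. The hole of $U$ is visited only in mode 0, and $F_0$ visits each port of $h'(a)$ once, in mode 0.
- No port path contains an exit, but one contains a fork. Apply Lemma A.2 to the fork. The hole is visited only in modes 1 and 2, and these modes are preserved along port paths.
- No port path contains a marker. Then all modes are preserved, and no padding is needed.

For monoids we adapt the usual proof that simple groups are irreducible [12]. For a context $C$ over $\Omega$, let $\mu(C)\in M$ be the product along the hole path of $h(C)$. The pairs $(\mu(C),\text{weight of the hole of }C)$ form a submonoid $R$ of $M\times G$, which projects onto $G$. Let $(e,1)$ be an idempotent in the minimal ideal of $R$. Then $K=(e,1)R(e,1)$ is a group, which also projects onto $G$.

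The subgroup $\{g:(e,g)\in K\}$ is normal in $G$. If it is trivial, then the first coordinate in $K$ determines the second, and $G$ divides $M$. By our assumption, this subgroup is therefore all of $G$. Hence $K=K_1\times G$ for a group $K_1\subseteq M$ with identity $e$. In particular, every element of $K_1$ is $\mu(N)$ for a neutral $N$.

Let $m_{a,i}$ be the product along the path to $x_i$ in $h(a)$. Choose a neutral $N_{a,i}$ such that $\mu(N_{a,i})$ is the inverse of $em_{a,i}e$ in $K_1$. Then $em_{a,i}\mu(N_{a,i})=e$. Choose also a neutral $N$ with $\mu(N)=e$, and put

$$P(z)=z,\qquad P(a)=a(N_{a,1}[x_1],N_{a,2}[x_2]),\qquad \pi(t)=N[Pt].$$

Take $U=h(N)$ and $h'=h\circ P$. The hole of $U$ is visited only in modes of the form $qe$, and the port paths of $h'$ preserve these modes. ∎

### A.3 Grafting

A position in a term is *sealed* if it is a child of an ordinary letter, other than its last child. If all ports of $B$ are sealed, then

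$$\mathsf{graft}(B[u_1,\dots,u_m])=\mathsf{graft}(B)[\mathsf{graft}(u_1),\dots,\mathsf{graft}(u_m)],$$

and no port is the rightmost leaf of $\mathsf{graft}(B)$. Lemma A.2 gives the following dichotomy.

**Lemma A.4.** *For every non-deleting $h$, one of the following holds:*

1. *there is a padding with $h(\pi t)=U[h't]$, where the hole of $U$ is sealed and $\mathsf{graft}\circ h'$ is a homomorphism;*
2. *no port path of $h$ contains a sealed position.*

## B The primes are necessary

The *Strahler number* $\sigma$ of a leaf or port is 0. For any other node, it is the maximum over the children, increased by one if the maximum is attained at least twice. We use three facts.

- $\sigma(B[u_1,\dots,u_m])\le\sigma(B)+\max_i\sigma(u_i)$.
- If $h$ is non-deleting on $\Omega$ and $c$ exceeds the Strahler numbers of its terms, then $\sigma(t)\le\sigma(ht)\le\sigma(t)+c$.
- MSO transductions map classes of trees of bounded Strahler number to such classes.

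The first two follow by induction. The third holds because bounded Strahler number is equivalent to bounded path-width, and the classes of bounded path-width are those obtainable from paths by MSO transductions with parameters [2].

Call a function $f$ on trees over $\Omega$ *$m$-tame* if there are a finite set $\mathcal H$ of homomorphisms and a bound $s$ such that every output has the form

$$f(t)=B[h_1t,\dots,h_jt],\qquad j\le m,\quad h_i\in\mathcal H,\quad \sigma(B)\le s.$$

Here $B$ and the $h_i$ may depend on $t$. Call $f$ *tame* if it is $m$-tame for some $m$.

Precomposing with a padding preserves $m$-tameness, since fixed contexts can be absorbed into $B$. After a padding we may also assume that all members of $\mathcal H$ are non-deleting, since a deleting one can be made constant and absorbed.

**Lemma B.1.** *Let $f$ be $m$-tame. Let $p$ be a homomorphism, $\mathsf{graft}$, the run of a negligible automaton, or a function as in Lemma A.3. Then $p\circ f\circ\pi$ is tame for some padding $\pi$. It is $m$-tame unless $p=\mathsf{dup}$.*

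*Proof.* If $p$ is a homomorphism, use $p(B)$ and the homomorphisms $p\circ h_i$.

In the other cases, pad successively for each $h\in\mathcal H$, as in Appendix A. A function made into a homomorphism by one padding remains one after later paddings, up to a fixed outer context, which we absorb into $B$.

For a negligible automaton, $B$ is only relabelled, and the subtrees in its ports become homomorphic images of $t$.

For a function as in Lemma A.3, absorb the contexts $U$ into $B$, and apply $p$ to $B$ with its ports treated as leaves. The Strahler number stays bounded. Each port is visited at most twice, and just once for a relabelling. Each visit contributes a homomorphic image $F_q(h't)$.

For $\mathsf{graft}$, we may evaluate any subtrees first without changing the result. In case 2 of Lemma A.4, the subtrees hanging off the rightmost branch of $\mathsf{graft}(ht)$ come from a finite set. So this tree has bounded Strahler number, and we absorb it into $B$. In case 1, absorb $U$ and evaluate $h't$. We are left with a term $B'$ of bounded Strahler number, whose ports are sealed and contain homomorphic images of $t$. Now use $\mathsf{graft}(B')$. ∎

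The identity is 1-tame. So any composition of functions as in Lemma B.1 becomes tame after a padding.

**Lemma B.2.** *Suppose that $Z$ or $G$ is nontrivial. Let $T$ add to each node its value and its weight. Then $T\circ\pi$ is not tame for any padding $\pi$.*

*Proof.* Suppose that it is tame, with $\pi(t)=N[Pt]$ and all members of $\mathcal H$ non-deleting. Let $c$ exceed the Strahler numbers of $N$ and of all terms in $P$ and $\mathcal H$.

Fix a binary letter $a$, whose group element is not 1 if $G$ is nontrivial. Let $t$ be a complete binary tree of large height $k$, with all inner nodes labelled $a$. If $Z$ is nontrivial, choose the leaves so that the two children of every node at depth $c+1$ have different values.

Since $\sigma(T(\pi t))\ge k>s$, the tree $T(\pi t)$ has a subtree $h(t)$ with $h\in\mathcal H$. This subtree has Strahler number at least $k$. Its root therefore lies on the hole path of $N$, or on a port path in the $P$-image of a node of depth at most $c$. Hence it contains the whole image of the subtree of some node $v$ at depth $c+1$.

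Call a node *big* if two of its child subtrees have Strahler number at least $c$. A big node of $h(t)$ must be the meeting point of the two port paths in a copy of $h(a)$. So all big nodes of $h(t)$ have the same label.

For an inner node $w$ of $t$, let $w^*$ be the meeting point of the port paths in its $P$-image. For large $k$, this node is big when $w$ is $v$ or a child of $v$. If $G$ is nontrivial, the weight of $w^*$ is the weight of $w$ times a constant, so it differs between $v$ and its children. If $Z$ is nontrivial, the value of $w$ is a fixed function of the value of $w^*$, so the latter differs between the two children of $v$. Either way $h(t)$ has big nodes with different labels, a contradiction. ∎

**Condition 2 of Theorem 7.1.** Suppose that a nontrivial simple group $G$ divides no member of $\mathcal M$. In the $G$ test all automata are negligible. By Theorem 3.1 and Lemma B.1, every available composition becomes tame after a padding. By Lemma B.2, the MSO relabelling $T$ is not such a composition.

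**Disjunction is necessary.** In the disjunction test, $T$ is a first-order relabelling. By Lemmas B.1 and B.2, it is not a composition of homomorphisms, $\mathsf{dup}$, $\mathsf{graft}$ and monoid relabellings.

**Duplication is necessary.** Use the $G$ test with $G$ trivial, so that there is one binary letter $a$, and Lemma B.1 applies to all algebra and monoid relabellings. Suppose that $t\mapsto\bullet(t,t)$ is composed of these, homomorphisms and $\mathsf{graft}$. Then $t\mapsto\bullet(\pi t,\pi t)$ is 1-tame for some $\pi$, with non-deleting $\mathcal H$.

For $t$ of large Strahler number, $B$ must be a single port, since otherwise it contains a whole copy of $\pi t$. So $\bullet(\pi t,\pi t)=h(t)$ for some $h\in\mathcal H$, and the root of $h(a)$ is $\bullet$. But then $\bullet$ occurs in $h(t)$ for every inner node of $t$, while it occurs only once in $\bullet(\pi t,\pi t)$.

**Grafting is necessary.** Homomorphisms, relabellings and $\mathsf{dup}$ increase height at most linearly. On a balanced $\triangleleft$-tree whose arguments are copies of $a(\square)$, the function $\mathsf{graft}$ increases it exponentially.

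This completes the proof of Theorem 3.1. ∎

## C Proof of Theorem 7.2

We work in the $\mathbf A_n$ test. The first lemma says that an expression cannot be evaluated by writing it out as a word and running a word automaton.

**Lemma C.1.** *Let $\mu$ map trees over $\Omega$ to a finite monoid $S$. Suppose that for every binary letter $a$ there are $u,v,w\in S$ such that*

$$\mu(a(t_1,t_2))=u\,\mu(t_1)\,v\,\mu(t_2)\,w\quad\text{for all }t_1,t_2,$$

*or the same with $t_1,t_2$ exchanged on the right. Then $\mu(t)$ does not determine the value of $t$.*

*Proof.* Every context $C$ acts as $\mu(C[t])=\alpha_C\,\mu(t)\,\beta_C$ for some $\alpha_C,\beta_C\in S$. Choose a tree $z$ for which the ideal $S\mu(z)S$ has least size. Every tree containing $z$ is mapped into the $\mathcal J$-class $J$ of $\mu(z)$. So we may assume that $z$ has value 0.

Let $+$ be addition modulo $n$, and let $W$ be the neutral context $z+(x_1+z)$. Both $\alpha_W$ and $\beta_W$ have $\mu(z)$ as a factor, and all elements of

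$$X=\{\mu(W[t]):t\text{ a tree}\}$$

lie in $J$. Hence $\alpha_W,\beta_W\in J$. By stability of finite monoids, each element of $X$ is $\mathcal R$-equivalent to $\alpha_W$ and $\mathcal L$-equivalent to $\beta_W$. So $X$ lies in one $\mathcal H$-class.

Let $C=W[\max(x_1,1)]$. The map $x\mapsto\alpha_Cx\beta_C$ sends $X$ into $X$. It stays within $J$, so it is injective on $X$ by Green's lemma, and therefore onto. Thus $\mu(W[0])=\mu(C[W[t]])$ for some $t$. The first tree has value 0 and the second does not. ∎

**Lemma C.2.** *Let $D$ be negligible. Let $p$ be a homomorphism, $\mathsf{dup}$, $\mathsf{graft}$, a monoid relabelling, or the run of a negligible automaton. Then $D(pt)$ is determined by the state of a negligible automaton $D'$ on $t$.*

*Proof.* By Lemma A.1, it suffices to define $D'$ and to show that $D'(ht)$ does not determine the value of $t$, for non-deleting $h$. It is enough to make $D'(ht)$ constant by a padding. Observe that finitely many functions $D(h_it)$ can be made constant together, by successive paddings.

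If $p$ is a homomorphism, take $D'=D\circ p$.

If $p$ is the run of $E$, take $D'(t)=(E(t),D(pt))$. A first padding $P$ makes $E(hPt)$ constant and makes $p\circ h\circ P$ a homomorphism. A second makes the other coordinate constant.

If $p$ is $\mathsf{dup}$ or a monoid relabelling, take $D'(t)=(D(F_qt))_q$. By Lemma A.3, after a padding, $D'(ht)$ is determined by finitely many states $D(F_qh't)$ in which $F_q\circ h'$ is a homomorphism. Make all of these constant.

If $p=\mathsf{graft}$, take $D'(t)=(\kappa,\ell)$. Here $\ell$ is the label of the rightmost leaf of $\mathsf{graft}(t)$, and $\kappa$ is the transformation of the states of $D$ induced by the context above that leaf. In case 1 of Lemma A.4, $D'(h\pi t)$ is determined by $D(\mathsf{graft}(h't))$, which can be made constant.

In case 2, multiply pairs by $(\kappa,\ell)(\kappa',\ell')=(\kappa\circ\kappa',\ell')$, and adjoin an identity. For an ordinary letter $a$ and any leaf $\ell$,

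$$
\begin{aligned}
D'(s\triangleleft t)&=D'(s)\,D'(t),\\
D'(a(t_1,\dots,t_m))&=D'(a(t_1,\dots,t_{m-1},\ell))\,D'(t_m).
\end{aligned}
$$

The port paths of $h$ leave ordinary letters only by their last port. So these two equations show that Lemma C.1 applies to $\mu=D'\circ h$. ∎

*Proof of Theorem 7.2.* Let $\mathcal C$ be the class of compositions of functions as in Lemma C.2. By Theorem 3.1 and Section A.1, it contains all first-order transductions and all $n$-small relabellings.

The automaton that returns the root label is negligible, since for non-deleting $h$ the root of $h(t_1+t_2)$ is fixed. By repeated use of Lemma C.2, the root label of $f(t)$, for $f\in\mathcal C$, is determined by a negligible automaton. By Lemma A.1, it does not determine the value of $t$. This proves the first part.

For the second part, we show by induction that every intermediate structure is obtained by a first-order transduction from $r(t)$, for some relabelling $r\in\mathcal C$. The composition then belongs to $\mathcal C$.

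First-order steps preserve this property. Consider a step that relabels a definable forest. The elements of the current structure are pairs $(x,i)$, where $x$ is an input node and $i$ is one of boundedly many copy numbers. Fix $i$.

Given $r(t)$ with $x$ marked, a first-order transduction outputs the tree of the forest that contains $(x,i)$, with this element marked, or a dummy tree if there is none. Apply the relabelling, and copy the label of the marked node to the root. This function is in $\mathcal C$. Hence the new label of $(x,i)$ is determined by the state of a negligible automaton $E$ on $r(t)$ with $x$ marked.

The restriction of $E$ to unmarked letters is negligible too. By Lemma 7.4, a relabelling in $\mathcal C$ stores the new label of $(x,i)$ in $x$, for all $x$ at once. Doing this for every $i$ completes the induction. ∎
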